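# How far can the quantum fluctuations of gravity be reduced?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrakos, Papageorgiou, Perche and Christodoulou found that two ways of discarding the fluctuations of a quantum scalar field lead to two different failures, one of complementarity and one of no-signalling. We determine all the alternatives that avoid both failures, for linearised gravity and without assuming that the field is quantised. Suppose that probabilities are positive, that no signal is sent to the past, and that sources which emit no radiation evolve coherently with their classical action. We prove that the dynamics of every source is then that of the quantised gravitational field in some state. If the dynamics is also homogeneous in spacetime, it is exactly the graviton vacuum combined with classical noise. It follows that an interferometer whose branch difference would radiate $N$ gravitons has visibility at most $e^{-N/2}$. The bound is sharp, holds at any coupling, and requires no Gaussianity, continuity or clustering assumption.

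## I. Introduction

Proposals to entangle two masses through gravity [1,2] have raised the question of what a positive result would say about gravitons. One answer rests on a thought experiment in which causality and complementarity conflict unless the field fluctuates [3–5]. Another uses unitarity and Lorentz invariance of scattering amplitudes [6].

Mitrakos *et al.* [7] examined the thought experiment in a scalar model. Setting the Hadamard function to zero preserves no-signalling but gives negative probabilities, which appear as a violation of complementarity. A stationary phase approximation preserves positivity but allows signalling. They concluded that detecting retardation would support the existence of gravitons. Their analysis concerns two modifications of a given quantum field theory. It leaves open whether some third theory avoids both failures with fewer fluctuations, or without a quantised field.

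Other work narrows this gap under further assumptions. For a quantised field, Robertson inequalities bound decoherence by retarded phases [8,9]. Matsui extended them to arbitrary graviton states and identified an observable that isolates the commutator [10]. These bounds presuppose the field algebra and constrain two interferometers jointly. Miki *et al.* obtained the commutator and a minimum noise spectrum from a retarded response, within linear dynamics [11]. Noise thresholds are also known for non-entangling Newtonian models [12].

Our main result (Sections IV and V) classifies the consistent theories, starting only from the effect of gravity on the density matrix of the masses. It has three parts.

1. Positivity, causality and the classical phases of non-radiating sources force the quantised field. Retarded phases and commutation relations are both derived (Theorem 1).
2. Every homogeneous theory of this kind is the graviton vacuum with added classical noise (Theorem 2).
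3. No positive dynamics at all reproduces the retarded phases with a visibility uniformly above $e^{-N/2}$ (Theorem 3).

The first part adapts an argument of Buchholz and Fredenhagen [13], who derived the Weyl relations of a scalar field from postulated relations between $S$-operators. Here no field operators are postulated, and the dynamical input is restricted to non-radiating sources.

The other two parts rest on a structure theorem for translation-invariant states of the free field. Its second-moment version is the familiar quantum noise inequality [14], but second moments do not control the visibility in a non-Gaussian state. The closest results known to us assume decay of correlations [15] or invariance under an infinite-dimensional unitary group [16].

Sections II and III set up the problem. Section VI explains why the thought experiment alone cannot give these conclusions. The appendices prove the structure theorem.

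## II. Interfering masses without a model of the field

We work with linearised gravity on Minkowski spacetime and set $\hbar=c=1$. A branch of an experiment is a prescribed history of the masses and apparatus. We label it by the departure $J^{\mu\nu}$ of its stress tensor from a reference history. These *sources* form the real vector space $\mathcal S$ of smooth, compactly supported, conserved symmetric tensors. We write $J_x$ for the translate of $J$ by $x=(t,\mathbf x)$.

As in [7], the interaction preserves the branches, so it acts as

$$\rho_{JJ'}\longmapsto K(J,J')\,\rho_{JJ'} . \tag{1}$$

Known phases due to the apparatus and the reference history are divided out. The visibility of a two-branch interferometer is $|K(J,J')|$. By a *theory* we mean any function $K$ on $\mathcal S\times\mathcal S$.

**Classical phases.** Write $J\cdot h=\frac12\int J^{\mu\nu}h_{\mu\nu}\,d^4x$. Let $\mathcal Eh$ be the linearised Einstein tensor divided by $8\pi G_N$. The tensor $\mathcal Ef$ is always conserved, and $(\mathcal Ef)\cdot h=(\mathcal Eh)\cdot f$ when $f$ has compact support. The retarded solution of $\mathcal Eh=L$ is

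$$h^L_{\mu\nu}(t,\mathbf x)=4G_N\int d^3y\,\frac{\left(L_{\mu\nu}-\frac12\eta_{\mu\nu}L^\rho{}_\rho\right)(t-|\mathbf x-\mathbf y|,\mathbf y)}{|\mathbf x-\mathbf y|}.$$

Define

$$G_R(J,L)=J\cdot h^L,\qquad \Theta(J)=\tfrac12G_R(J,J),\qquad \sigma(J,L)=G_R(J,L)-G_R(L,J).$$

Here $\Theta$ is the classical action of the source, which involves only the time-symmetric propagator. The retarded fringe phase between two branches is

$$\varphi(J,J')=G_R\!\left(J-J',\tfrac12(J+J')\right)=\Theta(J)-\Theta(J')+\tfrac12\sigma(J,J'). \tag{2}$$

**Radiation.** Put $e_{\mathbf k}(x)=e^{i(|\mathbf k|t-\mathbf k\cdot\mathbf x)}$. The classical radiation amplitude of $J$ is

$$z_J(\mathbf k)=i\left[\frac{8\pi G_N}{(2\pi)^3\,2|\mathbf k|}\right]^{1/2}\left[\int d^4x\,e_{\mathbf k}(x)J_{ij}(x)\right]^{\rm TT}.$$

It lies in the Hilbert space $\mathfrak h$ of square-integrable transverse-traceless tensors, and $z_{J_x}(\mathbf k)=e_{\mathbf k}(x)z_J(\mathbf k)$. Inner products are antilinear in their first argument. The standard polarisation sum for conserved sources [17] gives

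$$\sigma(J,L)=-2\,\mathrm{Im}\langle z_J,z_L\rangle . \tag{3}$$

We set $N(J)=\|z_J\|^2$. For now this is a classical quantity, the integral of the radiated energy spectrum divided by frequency.

**The quantum prediction.** The Weyl algebra is generated by unitaries with

$$W(J)W(L)=e^{i\sigma(J,L)/2}\,W(J+L),\qquad W(J)^\dagger=W(-J).$$

Quantised linearised gravity is obtained by also imposing the field equation $W(\mathcal Ef)=1$ for compactly supported $f$ [18]. In a state $\omega$ it predicts [10]

$$K(J,J')=e^{i\varphi(J,J')}F(J-J'),\qquad F(q)=\omega(W(q)). \tag{4}$$

In the Fock vacuum, $N(q)$ is the mean number of gravitons emitted by $q$, and [19]

$$K_{\rm vac}(J,J')=e^{i\varphi(J,J')}\,e^{-N(J-J')/2}. \tag{5}$$

## III. Two approximations and three requirements

Transcribed to gravity, the two approximations of [7] are

$$K_{\rm (i)}(J,J')=e^{i\varphi(J,J')},\qquad K_{\rm (ii)}(J,J')=e^{i[\Theta(J)-\Theta(J')]}.$$

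There is a class of sources on which both are exact. Call $n$ *silent* if $n=\mathcal Ef$ with $f$ smooth and compactly supported. A silent source has $z_n=0$. Integrating by parts against the retarded and advanced solutions gives, for every $J$,

$$G_R(n,J)=G_R(J,n)=J\cdot f,\qquad \sigma(n,J)=0. \tag{6}$$

We say that $L$ is *later* than $J$ if a surface $t=\text{const}$ of one fixed inertial frame has $J$ in its past and $L$ in its future. The requirements on a theory are as follows.

**(P) Positivity.** $K(J,J)=1$, and every finite matrix $K(J_i,J_j)$ is positive semidefinite. This says that (1) maps states to states.

**(C) No signalling to the past.** If $L$ is later than $J$ and $J'$, then $K(J+L,J'+L)=K(J,J')$. A completed interference experiment is unaffected by what is done afterwards.

**(S) Classical phases for silent sources.** $K(n,0)=e^{i\Theta(n)}$ for every silent $n$. When nothing is radiated, coherence is kept and the phase is the classical action.

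Approximation (i) satisfies (C) and (S) but not (P). Approximation (ii) satisfies (P) and (S) but not (C). Newtonian action at a distance satisfies (P) and (C). It fails (S), since otherwise its unit visibility would contradict the results below.

**Absorbers.** For every $J$ there is an arbitrarily late source $L$ such that $J+L$ is silent. Take $t_0$ later than $J$, and a smooth function $\theta(t)$ equal to $1$ for $t\le t_0$ and to $0$ for $t\ge t_0+1$. Then $f=\theta h^J$ has compact support. The tensor $L=\mathcal Ef-J$ is conserved and supported in $t_0\le t\le t_0+1$. We call it an *absorber* of $J$.

Silent sources can entangle. Take $A_1,B_1,A_2,B_2$ in this time order, with $A_2$ an absorber of $A_1$ and $B_2$ an absorber of $B_1$. Let one qubit switch on $n_A=A_1+A_2$, and another switch on $n_B=B_1+B_2$. By (P), (S) and (6), the qubits undergo a controlled phase gate, up to local phases, with angle

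$$G_R(n_A,n_B)=G_R(n_B,n_A)=G_R(B_1,A_1).$$

The two mutual influences are equal, so these data contain no asymmetry between emitter and receiver.

## IV. Silent sources and causality imply the quantised field

**Theorem 1.** *A theory satisfies (P), (C) and (S) if and only if it has the form (4) for a state $\omega$ of quantised linearised gravity. The state is unique.*

*Proof.* By (P), there are unit vectors $\psi_J$ in some Hilbert space with $K(J,J')=\langle\psi_{J'},\psi_J\rangle$. Set

$$\Phi_J=e^{-i\Theta(J)}\psi_J,\qquad M(J,J')=\langle\Phi_{J'},\Phi_J\rangle,\qquad F(q)=M(q,0).$$

Requirement (S) says that $\Phi_n=\Phi_0$ for silent $n$. If $L$ is later than $J$, then $G_R(J,L)=0$, so $\Theta(J+L)=\Theta(J)+\Theta(L)+\frac12\sigma(L,J)$. Requirement (C) therefore becomes

$$M(J+L,J'+L)=e^{-i\sigma(L,J-J')/2}\,M(J,J') \tag{7}$$

for $L$ later than $J$ and $J'$.

First, let $J$ be arbitrary and $n$ silent. Choose an absorber $L$ of $J$ that is later than both. Then $J+L$ and $J+n+L$ are silent. By (6) and (7),

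$$M(J+n,J)=M(J+n+L,J+L)=1 .$$

Hence $\Phi_{J+n}=\Phi_J$.

Second, let $J,J'$ be arbitrary and $q=J-J'$. Choose an absorber $L$ of $J'$ that is later than both. The source $n=J'+L$ is silent and $J+L=q+n$. By the first step, the left side of (7) equals $F(q)$. By (6), $\sigma(L,q)=-\sigma(J',q)=\sigma(J,J')$. Thus

$$M(J,J')=e^{i\sigma(J,J')/2}F(J-J'),$$

which is (4) in view of (2).

Define $\omega(W(q))=F(q)$. Then $\omega(W(J')^\dagger W(J))=M(J,J')$ is a positive kernel, so $\omega$ is a state. Since $F(q+n)=F(q)$, it respects the field equation. It is unique because $K$ determines $F$.

Conversely, (4) is the Gram matrix of the vectors $e^{i\Theta(J)}W(J)\Omega$, where $\Omega$ represents $\omega$. This gives (P), and $W(n)=1$ gives (S). Equation (4) also implies, for *every* $L$,

$$K(J+L,J'+L)=e^{iG_R(J-J',L)}K(J,J'), \tag{R}$$

which gives (C). ∎

Property (R) says that a source common to both branches shifts the fringes by the classical retarded phase and leaves the visibility unchanged. It includes no-signalling at spacelike separation, although (C) was imposed in only one frame.

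**Approximate data.** The reconstruction is stable. Suppose (P) holds and the equalities in (C) and (S) hold to within $\epsilon\le1$. Then $\|\Phi_n-\Phi_0\|^2\le2\epsilon$, and the first step gives $\|\Phi_{J+n}-\Phi_J\|^2\le8\epsilon+2\epsilon$. The second step gives

$$\left|K(J,J')-e^{i\varphi(J,J')}F(J-J')\right|\le\epsilon+\sqrt{2\epsilon}+\sqrt{10\epsilon}\le6\sqrt\epsilon .$$

Each such estimate uses only finitely many instances of (C) and (S).

## V. What breaks when quantum fluctuations are reduced

Theorem 1 allows any state. A squeezed state can reduce the decoherence of a particular experiment below the vacuum value [20]. We now show that no theory can do so everywhere.

This section uses (R) in place of (C) and (S). It therefore also covers models with extra decoherence, which violate (S). Taking $L=-(J+J')/2$ in (R) gives (4) with $F(q)=K(q/2,-q/2)$. If (P) holds, $F$ is a state on the Weyl algebra, although it need not obey the field equation.

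Call an element of $\mathfrak h$ a *wave packet* if it is smooth and compactly supported away from $\mathbf k=0$. Wave packets are dense in $\mathfrak h$. The following result is proved in Appendices A and B.

**Proposition.** *Let $\mathfrak k\subset\mathfrak h$ be a finite-dimensional space of wave packets supported in $|\mathbf k|<\pi/\ell$, and let $Q$ be the orthogonal projection onto it. For every state $\omega$ on the Weyl algebra that is invariant under translations in $\ell\mathbb Z^4$, the kernel*

$$(J,L)\longmapsto\omega\big(W(J)^\dagger W(L)\big)\,e^{-\langle z_J,Qz_L\rangle} \tag{8}$$

*is positive semidefinite.*

The $2\times2$ minor for the sources $0$ and $q$ gives

$$|F(q)|\le e^{-\|Qz_q\|^2/2}. \tag{9}$$

**(a) Homogeneous theories.** Call $K$ *homogeneous* if $K(J_x,J'_x)=K(J,J')$ for all $x$.

A *character* is a map $\gamma:\mathcal S\to U(1)$ with $\gamma(J+L)=\gamma(J)\gamma(L)$. A classical metric perturbation $h$ defines the character $\gamma(J)=e^{iJ\cdot h}$, which is trivial on silent sources exactly when $\mathcal Eh=0$. General characters play the role of classical fields with no continuity imposed.

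**Theorem 2.** *A theory is homogeneous and satisfies (P) and (R) if and only if*

$$K(J,J')=K_{\rm vac}(J,J')\int d\mu(\gamma)\,\gamma(J-J') \tag{10}$$

*for a translation-invariant probability measure $\mu$ on characters. It also satisfies (S) if and only if $\mu$ is concentrated on characters that are trivial on silent sources.*

*Proof.* The state $F$ is invariant under every lattice. Given finitely many sources, choose $\mathfrak k$ to contain close approximations of their amplitudes, and then choose $\ell$ small. In the limit, the Proposition shows that (8) is positive with $Q=1$.

Put $\chi(q)=e^{N(q)/2}F(q)$. By (3),

$$\omega\big(W(J)^\dagger W(L)\big)\,e^{-\langle z_J,z_L\rangle}=e^{-N(J)/2}\,\chi(L-J)\,e^{-N(L)/2}.$$

So $\chi$ is a normalised positive-definite function on the additive group $\mathcal S$. Bochner's theorem, for $\mathcal S$ with the discrete topology, gives a unique Radon probability measure $\mu$ with Fourier transform $\chi$. Uniqueness makes it translation invariant.

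Since $N(n)=0$ for silent $n$, requirement (S) is equivalent to $\chi(n)=1$. This holds exactly when $\gamma(n)=1$ on the support of $\mu$.

Conversely, multiplying $K_{\rm vac}$ by a normalised, invariant, positive-definite function of $J-J'$ preserves (P), (R) and homogeneity. ∎

Theorems 1 and 2 together list all homogeneous theories obeying (P), (C) and (S). Each is a random mixture of theories in which the sources couple to a classical background wave and to the Fock vacuum of a massless field of helicity $\pm2$. In each member of the mixture, a source $J$ emits a Poisson-distributed number of gravitons with mean $N(J)$.

In the language of quantum optics, every homogeneous state of the free field has a positive Glauber–Sudarshan representation.

**(b) Arbitrary theories.** The next statement assumes only positivity.

**Theorem 3.** *Let $q\in\mathcal S$ and $V_0>e^{-N(q)/2}$. There is a finite list of pairs $(J_j,J_j')$, depending only on $q$ and $V_0$, with each $J_j-J_j'$ a translate of $q$, such that every theory obeying (P) has*

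$$\mathrm{Re}\left[e^{-i\varphi(J_j,J'_j)}K(J_j,J_j')\right]<V_0$$

*for at least one $j$. No such list exists for $V_0\le e^{-N(q)/2}$.*

*Proof.* The last claim follows from (5). For the first, choose $\mathfrak k$ with $e^{-\|Qz_q\|^2/2}<V_0$, and a spacing $\ell$ as in the Proposition.

The theories obeying (P) form a compact convex set under pointwise convergence. Let $\mathcal C$ be the closed convex subset on which $\mathrm{Re}[e^{-i\varphi}K]\ge V_0$ for all pairs with $J-J'=q_x$ and $x\in\ell\mathbb Z^4$. Suppose $\mathcal C$ is not empty.

For $L\in\mathcal S$ define

$$(\tau_LK)(J,J')=e^{-iG_R(J-J',L)}K(J+L,J'+L).$$

These continuous affine maps commute. They preserve (P), because the prefactor is a phase depending on $J$ times the conjugate phase depending on $J'$. By (2), they preserve $\mathcal C$.

The Markov–Kakutani theorem gives a non-empty compact convex set of common fixed points in $\mathcal C$. These are the elements of $\mathcal C$ that obey (R). Lattice translations preserve this set, so a second application gives a lattice-invariant element. Its state has $\mathrm{Re}\,F(q)\ge V_0$, contradicting (9).

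Thus $\mathcal C$ is empty. By compactness, finitely many of its defining conditions are already incompatible. ∎

**Corollary.** *Suppose (P) and (R) hold, and the visibility $V=|F(q_x)|$ of one interferometer does not depend on where or when it is operated. Then*

$$V\le e^{-N(q)/2}. \tag{11}$$

*Proof.* The product

$$K\!\left(\tfrac J{\sqrt2},\tfrac{J'}{\sqrt2}\right)K\!\left(-\tfrac J{\sqrt2},-\tfrac{J'}{\sqrt2}\right)=e^{i\varphi(J,J')}\left|F\!\left(\tfrac{J-J'}{\sqrt2}\right)\right|^2$$

obeys (P) by the Schur product theorem. Applying Theorem 3 to it, with source $\sqrt2\,q$, gives $V^2\le e^{-N(q)}$. ∎

This extends the dichotomy of [7] to any reduction of the fluctuations. Suppose a theory gives even one interferometer a position- and time-independent visibility above (11), by however small a margin. If the theory keeps the classical phases (S), it must produce negative probabilities or signals to the past.

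## VI. The thought experiment alone does not suffice

In the arrangement analysed in [7], B has two branches and cannot influence A. The absence of entanglement in this arrangement is known for the quantum scalar model [9]. The spectral argument of [21] extends it to every positive theory.

Label the branches by $a$ and $b\in\{0,1\}$. Absence of signalling from B to A means that $\langle\psi_{a'b},\psi_{ab}\rangle$ does not depend on $b$. Hence a unitary $U$ on the finite-dimensional span of these vectors satisfies $U\psi_{a0}=\psi_{a1}$. Write $U=\sum_je^{i\theta_j}|j\rangle\langle j|$ and $m_j(a)=\langle j|\psi_{a0}\rangle$. Then

$$K(ab,a'b')=\sum_jm_j(a)\,\overline{m_j(a')}\;e^{i\theta_j(b-b')} .$$

This channel is implemented by measuring A with Kraus operators $\mathrm{diag}_a\,m_j(a)$, sending the outcome $j$, and rotating the phase of B by $\theta_j$.

A fixed one-way experiment is therefore reproduced exactly by classical communication, including its retarded phase and its decoherence. Requirement (S) excludes such mechanisms, because it includes the entangling gates of Section III.

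## VII. Conclusions

Among theories that give non-radiating sources their classical action, the only ones avoiding both failures found in [7] are those of the quantised gravitational field. In a homogeneous theory, the remaining freedom is classical noise added to the graviton vacuum. Graviton emission is therefore the least decoherence such a theory can have.

This refines the role of retardation. The input (S) contains the finite speed of light, so it goes beyond the Newtonian potential. In agreement with [7], we draw no conclusion from Newtonian phases alone. However, (S) involves only time-symmetric phases. The asymmetric phase and the commutator that it measures [10] follow from positivity and causality.

The results have limits. They treat linearised gravity with prescribed sources as exact, and they allow every smooth conserved source, including ideal absorbers. They fix all predictions for the masses but do not select a microscopic interpretation of the field. The finite list in Theorem 3 comes from compactness, and we have no estimate of its length. Finally, $N$ is extremely small for laboratory sources [10,19], so (11) constrains theories and is not a near-term experimental test.

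## Appendix A: Averages of waves

In this appendix we prove the ergodic property needed for the Proposition. Choose units with $\ell=1$, and write

$$\mathrm{Av}_T[f]=\frac1T\sum_{t=1}^T\sum_{\mathbf x\in\mathbb Z^3}f(t,\mathbf x).$$

A *wave* is a function on $\mathbb Z^4$ of the form

$$f(x)=\int d^3k\left[f_+(\mathbf k)\,e_{\mathbf k}(x)+f_-(\mathbf k)\,\overline{e_{\mathbf k}(x)}\right],$$

where $|f_\pm(\mathbf k)|\le C_m|\mathbf k|^{-1}(1+|\mathbf k|)^{-m}$ for every $m$. Examples are $\langle z_L,z_{J_x}\rangle$, $\sigma(L,J_x)$, and $\langle u,z_{J_x}\rangle$ for a wave packet $u$. Define

$$(f,g)=(2\pi)^3\int d^3k\,\big(\bar f_+g_++\bar f_-g_-\big).$$

**Lemma 1.** *For waves $f,g$:*

*(a) $\sum_{\mathbf x}|f(t,\mathbf x)|^2$ is bounded uniformly in $t$.*

*(b) $\sup_{\mathbf x}|f(t,\mathbf x)|\to0$ as $t\to\infty$.*

*(c) $\mathrm{Av}_T[\bar fg\,e^{i(p_0t-\mathbf p\cdot\mathbf x)}]$ tends to $(f,g)$ if $p\in2\pi\mathbb Z^4$, and to zero otherwise.*

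*Proof.* The $L^2$ norms of $f_\pm$ over the cells of the lattice $2\pi\mathbb Z^3$ are summable. Periodising and applying Parseval's identity gives (a).

For smooth densities with compact support away from zero, (b) follows from the usual uniform $O(1/t)$ decay of solutions of the wave equation. Approximation in $L^1$ gives the general case.

For (c), Parseval's identity writes the spatial sum at time $t$ as the absolutely convergent expression

$$(2\pi)^3\sum_{s,s'=\pm}\ \sum_{\mathbf b\in2\pi\mathbb Z^3}\int d^3k\;\overline{f_s(\mathbf k')}\,g_{s'}(\mathbf k)\,e^{it(p_0+s'|\mathbf k|-s|\mathbf k'|)},$$

where $s\mathbf k'=s'\mathbf k+\mathbf p+\mathbf b$. The frequency in the exponent is real analytic in $\mathbf k$ away from at most two points. It is constant only if $s=s'$ and $\mathbf p+\mathbf b=0$, and it then equals $p_0$. In every other case it belongs to $2\pi\mathbb Z$ only on a null set. Averaging over $t$ and using dominated convergence proves (c). ∎

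Now let $\omega$ be an extreme point of the set of $\mathbb Z^4$-invariant states. Its GNS representation has a Hilbert space $\mathcal H$, an invariant cyclic vector $\Omega$, and translations

$$U(x)=\int_{[-\pi,\pi)^4}e^{i(p_0t-\mathbf p\cdot\mathbf x)}\,dE(p).$$

**Lemma 2.** *For waves $f,g$ and $J\in\mathcal S$,*

$$\mathrm{Av}_T\big[\bar fg\,W(J_x)\big]\longrightarrow(f,g)\,F(J)\,\mathbb 1\quad\text{strongly.} \tag{A1}$$

*Proof.* We begin with the standard argument for asymptotically abelian systems [22]. By Lemma 1(b),

$$\|[W(J_x),W(L)]\|\le|\sigma(J_x,L)|\to0 \tag{A2}$$

as $t\to\infty$, uniformly in $\mathbf x$. Any weak limit point of the averages of $W(J_x)$ over $\{1,\dots,T\}^4$ thus commutes with every $W(L)$ and every $U(x)$.

Such an operator is a scalar. Otherwise a non-trivial projection with the same commutation properties would split $\omega$ into distinct invariant states. The scalar is $F(J)$, so the mean ergodic theorem gives $E(\{0\})W(J)\Omega=F(J)\Omega$.

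The operators in (A1) are uniformly bounded by Lemma 1(a). On $\Omega$, Lemma 1(c) and the spectral theorem give the limit $(f,g)E(\{0\})W(J)\Omega=(f,g)F(J)\Omega$. By (A2), their commutators with each $W(L)$ tend to zero in norm. The convergence therefore extends to the vectors $W(L)\Omega$, and hence to all of $\mathcal H$. ∎

## Appendix B: Proof of the Proposition

In this appendix we construct oscillators inside an arbitrary invariant state and show that their commutators are at most canonical. The time averaging follows the method of Buchholz for massless scattering [23], although here we have no positive-energy condition.

Invariant states form a compact convex set under pointwise convergence of $F$. Positivity of (8) is a closed convex condition. By the Krein–Milman theorem we may assume that $\omega$ is extreme, so that Lemma 2 applies.

Let $\mathcal A$ be the $*$-algebra of formal sums $B=\sum_i\alpha_iW(J_i)$ with $\sum_i|\alpha_i|(1+\|z_{J_i}\|)^m<\infty$ for every $m$. It acts on $\mathcal H$ by bounded operators. For $u\in\mathfrak k$, define commuting derivations of $\mathcal A$ by

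$$\delta_uW(J)=\langle u,z_J\rangle W(J),\qquad \bar\delta_uW(J)=\langle z_J,u\rangle W(J).$$

They satisfy $(\bar\delta_uB)^\dagger=-\delta_u(B^\dagger)$.

### 1. Filtering onto the light cone

Choose a smooth function $0\le\beta\le1$, compactly supported in $0<|\mathbf k|<\pi$ and equal to one on the supports of all elements of $\mathfrak k$. Let

$$c(x)=(2\pi)^{-3}\int d^3k\,\beta(\mathbf k)\,e_{\mathbf k}(x).$$

For a finite sum $B$, set $Y_T=\mathrm{Av}_T[\bar c(x)B_x]$, where $B_x$ is the translate of $B$. This belongs to $\mathcal A$, because $c$ decays rapidly in $\mathbf x$ at each fixed $t$.

We have $\sum_{\mathbf x}\bar c(t,\mathbf x)e^{-i\mathbf p\cdot\mathbf x}=\beta(\mathbf p)e^{-i|\mathbf p|t}$. The spectral theorem therefore gives

$$Y_T\Omega\to\Pi_+B\Omega,\qquad Y_T^\dagger\Omega\to\Pi_-B^\dagger\Omega,\qquad \Pi_\pm=\int_{p_0=\pm|\mathbf p|}\beta(\pm\mathbf p)\,dE(p), \tag{B1}$$

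with $0\le\Pi_\pm\le1$.

### 2. One-particle vectors

The Weyl relations give

$$[W(L)^\dagger,W(J_x)]=\big(1-e^{i\sigma(L,J_x)}\big)W(L)^\dagger W(J_x).$$

By (3), the prefactor equals $g-\bar g+O(\sigma^2)$ with $g(x)=\langle z_L,z_{J_x}\rangle$. Lemma 1(a,b) gives $\mathrm{Av}_T[|c|\sigma^2]\to0$, so the remainder does not contribute. Also $(c,g-\bar g)=\langle z_L,\beta z_J\rangle$. Lemma 2 then yields

$$\omega([B^\dagger,Y_T])\to\langle\zeta,\beta\zeta\rangle,\qquad \zeta=\sum_i\alpha_iF(J_i)\,z_{J_i}.$$

Computing the same limit with (B1) gives

$$\langle\zeta,\beta\zeta\rangle=\langle B\Omega,\Pi_+B\Omega\rangle-\langle B^\dagger\Omega,\Pi_-B^\dagger\Omega\rangle\le\|B\Omega\|^2 .$$

Since $\omega(\delta_uB)=\langle u,\zeta\rangle=\langle u,\beta^{1/2}\zeta\rangle$, it follows that $|\omega(\delta_uB)|\le\|u\|\,\|B\Omega\|$. Hence there are vectors $\xi_u$, linear in $u$, with

$$\omega(\delta_uB)=\langle\xi_u,B\Omega\rangle,\qquad\|\xi_u\|\le\|u\|. \tag{B2}$$

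Truncation extends (B2) to all $B\in\mathcal A$. Define $\kappa(u,v)=\langle\xi_u,\xi_v\rangle$. By (B2), the form $\langle u,v\rangle-\kappa(u,v)$ is positive semidefinite.

### 3. Approximate creation operators

For finite $B$, Lemma 2 gives the strong limits

$$\delta_uY_T\to\langle\xi_u,B\Omega\rangle\,\mathbb 1,\qquad \bar\delta_uY_T\to0 .$$

The second limit vanishes because $c_-=0$, whereas the wave $\langle z_{J_x},u\rangle$ has only a minus component.

Take the expectation of the first limit in $\omega$, and use (B1) and (B2). This gives $\langle\xi_u,\Pi_+B\Omega\rangle=\langle\xi_u,B\Omega\rangle$ for all finite $B$, so $\Pi_+\xi_u=\xi_u$.

Fix $v\in\mathfrak k$. Choose $B\Omega$ close to $\xi_v$, and then choose $T$ large. We obtain a net $Y^v$ in $\mathcal A$ such that, for every $u\in\mathfrak k$,

$$Y^v\Omega\to\xi_v,\qquad\delta_uY^v\to\kappa(u,v)\,\mathbb 1,\qquad\bar\delta_uY^v\to0, \tag{B3}$$

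with the last two limits strong. No uniform bound on the net will be needed.

### 4. Ladder operators

On $\mathcal D=\mathcal A\Omega$, define

$$a_uB\Omega=\delta_u(B)\Omega,\qquad b_uB\Omega=B\xi_u+\bar\delta_u(B)\Omega .$$

Applying (B2) to a product $C^\dagger B$ gives

$$\langle C\Omega,\delta_u(B)\Omega\rangle=\langle C\xi_u+\bar\delta_u(C)\Omega,\,B\Omega\rangle .$$

So both operators are well defined, are formally adjoint to each other, and are closable. The $a_u$ preserve $\mathcal D$ and commute there.

For $\Psi=B\Omega$, the vectors $(BY^u+\bar\delta_uB)\Omega$ converge to $b_u\Psi$. Moreover,

$$\langle b_u\Psi,(BY^u+\bar\delta_uB)\Omega\rangle=\big\langle\Psi,\big(\delta_u(B)Y^u+B\,\delta_u(Y^u)+\bar\delta_u\delta_uB\big)\Omega\big\rangle .$$

By (B3), the right side tends to $\langle\Psi,b_ua_u\Psi\rangle+\kappa(u,u)\|\Psi\|^2$. Thus

$$\|b_u\Psi\|^2=\|a_u\Psi\|^2+\kappa(u,u)\|\Psi\|^2 . \tag{B4}$$

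Let $\overline{\mathcal D}\subset\mathcal H$ be the closure of $\mathcal D$ in the joint graph norm of the $a_u$, with $u$ running over a basis of $\mathfrak k$. By (B4), all $a_u$ and $b_u$ extend to maps from $\overline{\mathcal D}$ to $\mathcal H$ that are continuous in this norm. They remain formally adjoint. Every $B\in\mathcal A$ preserves $\overline{\mathcal D}$, and on this domain

$$a_uB=Ba_u+\delta_u(B),\qquad b_uB=Bb_u+\bar\delta_u(B). \tag{B5}$$

These identities hold on $\mathcal D$ by definition, and extend because $B$, $\delta_uB$ and $\bar\delta_uB$ are bounded.

### 5. Iterating the creation operators

Let $\mathcal P_n$ be the span of the vectors $b_{v_1}\cdots b_{v_r}\Omega$ with $r\le n$, and let $\mathcal P_{-1}=\{0\}$. We show by induction that

- $\mathcal P_n\subset\overline{\mathcal D}$;
- $a_u\mathcal P_n\subset\mathcal P_{n-1}$;
- $Y^v\Psi\to b_v\Psi$ for every $\Psi\in\mathcal P_n$.

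For $n=0$, these follow from $a_u\Omega=0$ and (B3). Assume them for $n$, and take $\Psi\in\mathcal P_n$. By (B3) and (B5),

$$a_uY^v\Psi=Y^va_u\Psi+\delta_u(Y^v)\Psi\longrightarrow b_va_u\Psi+\kappa(u,v)\Psi .$$

So $Y^v\Psi$ converges in the graph norm. Consequently $b_v\Psi\in\overline{\mathcal D}$ and

$$a_ub_v\Psi=b_va_u\Psi+\kappa(u,v)\Psi . \tag{B6}$$

This proves the first two claims for $n+1$. Graph-norm convergence also gives

$$Y^vb_w\Psi=b_wY^v\Psi-\bar\delta_w(Y^v)\Psi\longrightarrow b_wb_v\Psi .$$

The limit equals $b_vb_w\Psi$, as one sees by pairing with $\mathcal D$, where $a_v$ and $a_w$ commute. This proves the third claim.

### 6. Positivity

By (B6), $a_ub_v^n\Omega=n\,\kappa(u,v)\,b_v^{n-1}\Omega$ and $\|b_v^n\Omega\|^2=n!\,\kappa(v,v)^n$. The series

$$\Omega_v=\sum_{n\ge0}\frac{b_v^n\Omega}{n!}$$

therefore converges in $\overline{\mathcal D}$, and $a_u\Omega_v=\kappa(u,v)\Omega_v$. By (B5), $W(J)\Omega_v$ is an eigenvector of $a_u$ with eigenvalue $\kappa(u,v)+\langle u,z_J\rangle$. Hence

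$$\langle\Omega_u,W(J)\Omega_v\rangle=e^{\kappa(u,v)+\langle u,z_J\rangle}\,\langle\Omega,W(J)\Omega_v\rangle .$$

The last factor is the complex conjugate of $\langle\Omega_v,W(-J)\Omega\rangle$, which is given by the same formula. This yields

$$\langle\Omega_u,W(J)\Omega_v\rangle=F(J)\exp\big[\kappa(u,v)+\langle u,z_J\rangle-\langle z_J,v\rangle\big]. \tag{B7}$$

Put $u_J=Qz_J$ and $\Xi_J=e^{-\|u_J\|^2}W(J)\Omega_{-u_J}$. Equation (B7) gives

$$\langle\Xi_J,\Xi_L\rangle=\omega\big(W(J)^\dagger W(L)\big)\exp\big[\kappa(u_J,u_L)-2\langle u_J,u_L\rangle\big].$$

This is a Gram matrix, so it is positive semidefinite. The kernel $\exp[\langle u_J,u_L\rangle-\kappa(u_J,u_L)]$ is also positive semidefinite, by step 2 and the Schur product theorem. The entrywise product of the two kernels is (8), which proves the Proposition. ∎
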